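# A one-way descent for the anticyclotomic main conjecture of Rankin–Selberg motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we give a shorter proof of the theorem of Liu, Tian and Xiao on one divisibility in the anticyclotomic main conjecture for $\mathrm{GL}(n)\times\mathrm{GL}(n+1)$ over CM fields, for both root numbers. We raise the level along a single chain of primes, and ask nothing of the resulting classes at the earlier primes of the chain. The proof needs no Ihara lemma, no surjectivity of an Abel–Jacobi map, and no control theorem.

**Contents.** 1. Introduction. 2. Explicit reciprocity laws at a finite layer. 3. Descent over the Iwasawa algebra. 4. Iwasawa's main conjecture.

## 1. Introduction

Bertolini and Darmon [BD05] bounded the anticyclotomic Selmer group of an elliptic curve by raising the level, passing alternately to indefinite and definite quaternion algebras. Howard [How06] axiomatized their method under the name of bipartite Euler systems. For $\mathrm{GL}(n)\times\mathrm{GL}(n+1)$, the two underlying reciprocity laws are due to Liu, Tian, Xiao, Zhang and Zhu [LTXZZ]. Liu, Tian and Xiao [LTX] then proved one divisibility in the main conjectures formulated in [Liu].

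The proof in [LTX] constructs a whole bipartite Euler system. To compare its members, it establishes a surjectivity theorem for the Abel–Jacobi map on the basic locus, through Ekedahl–Oort strata and nearby cycles at Siegel parahoric level. For root number $-1$, the Euler system of Lai and Skinner [LS] offers another route, under different hypotheses on the Galois image. We know of no other proof of the full theorem.

We show here that the theorem follows without that surjectivity.

### 1.1. Main results

Let $F/F^+$ be a CM extension with conjugation $c$. Let $n\ge1$, and write $\{n,n+1\}=\{n_0,n_1\}$ with $n_\alpha=2r_\alpha+\alpha$. For $\alpha=0,1$, let $\Pi_\alpha$ be a *relevant* representation of $\mathrm{GL}_{n_\alpha}(\mathbb A_F)$: cuspidal, conjugate self-dual, and cohomological for the trivial coefficients. Let $E$ be a strong coefficient field for both, $\wp\mid p$ a prime of $E$, and $O$ the ring of integers of $E_\wp$.

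Write $\rho_\alpha$ for the associated Galois representations, and put $V=\rho_0\otimes\rho_1(n)$. Choose stable lattices $T_\alpha\subseteq\rho_\alpha^c(r_\alpha)$. Then $T=T_0\otimes T_1$ is a lattice in $V^c\simeq V^\vee(1)$. Let $\Sigma_{\min}$ consist of the places where some $\Pi_\alpha$ ramifies and those above rational primes ramified in $F$. Put $\Sigma=\Sigma_{\min}\cup\{w\mid p\}$.

**Definition 1.1.1.** Let $\mathfrak a\subseteq\wp$ be a nonzero ideal of $O$. A *level-raising prime modulo $\mathfrak a$* is a very special inert prime $\mathfrak l$ of $F^+$ in the sense of [LTXZZ, §3.3] (in particular, of degree one and inert in $F$) with the following properties:

- its residue characteristic $\ell$ is prime to $\Sigma$, and $p\nmid\ell^2-1$;
- the Frobenius of $F_{\mathfrak l}$ has $1$ as a simple eigenvalue on $T_0/\wp$, $T_1/\wp$ and $T/\wp$, and its characteristic polynomials on $T_0$ and $T$ vanish at $1$ modulo $\mathfrak a$;
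- this Frobenius does not have the eigenvalue $-\ell$ on $T_0/\wp$ or $T_1/\wp$.

Such primes satisfy conditions (PI2)–(PI5) and (PI7) of [LTXZZ, §7.2].

A prime $\wp$ that is *admissible* in the sense of [LTX, Definition 5.1.2] has the following properties, which are all that we use.

- **(A1)** $p>2(n_0+1)$.
- **(A2)** No place of $\Sigma_{\min}$ divides $p$.
- **(A3)** $T/\wp$ is absolutely irreducible.
- **(A4)** For each $\alpha$, there is a split place $w_\alpha\notin\Sigma$ at which the Satake parameters of $\Pi_\alpha$ modulo $\wp$ are distinct and have no ratio $\|w_\alpha\|$.
- **(A5)** One of the two hypotheses of [LTXZZ, Lemma 2.3.4] holds, so that $H^1(\mathrm{Gal}(F(T/p^k)/F),T/p^k)=0$ for all $k$. Moreover, there is a level-raising prime modulo $\wp$.
- **(A6)** $\bar\rho_0$ is rigid for $(\Sigma_{\min},\emptyset)$ [LTXZZ, Definition 6.3.3], and is absolutely irreducible over $F(\zeta_p)$.

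Here (A5) is condition (L5) of [LTXZZ, Definition 8.1.1]. Its second half is stated in terms of primes, which is how both [LTXZZ] and [LTX] apply it.

Let $\mathcal F/F$ be a free $\wp$-ordinary anticyclotomic extension. Thus $\Upsilon=\mathrm{Gal}(\mathcal F/F)\simeq\mathbb Z_p^d$ with $d\ge0$, and every place ramified in $\mathcal F$ divides $p$, splits over $F^+$, and is ordinary for $\Pi_0$ and $\Pi_1$. Put $\Lambda=O[[\Upsilon]]$. With $F'$ running over the finite layers of $\mathcal F$, put
$$\mathscr X=\Big(\varinjlim H^1_f(F',V/T^c)\Big)^\vee[1/p],\qquad \mathscr S=\Big(\varprojlim H^1_f(F',T^c)\Big)[1/p].$$
According to the root number $\epsilon=\epsilon(\Pi_0\times\Pi_1)$, [Liu] defines a $p$-adic $L$-function $\mathscr L\in\Lambda[1/p]$ or a module of diagonal classes $\mathscr K\subseteq\mathscr S$.

**Theorem 1.1.2** ([LTX, Theorem 1.2.3]). *Suppose that $\wp$ is admissible, and that $n\le2$ if $F^+=\mathbb Q$.*

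1. *If $\epsilon=1$ and $\mathscr L\ne0$, then $\mathscr X$ is torsion, $\mathscr S=0$, and $\mathscr L\in\operatorname{char}(\mathscr X)$.*
2. *If $\epsilon=-1$ and $\mathscr K\neq0$, then $\mathscr X$ has rank one, $\mathscr S$ is torsion free of rank one, and $\operatorname{char}(\mathscr S/\mathscr K)^2\subseteq\operatorname{char}(\mathscr X_{\rm tor})$.*

**Remark 1.1.3.** As in [LTX], the restriction on $n$ serves only to secure [LTXZZ, Hypothesis 3.2.10] on the cohomology of unitary Shimura varieties; see [LTXZZ, Proposition 3.2.11]. The further requirement $p\nmid\prod_{i=1}^{n_0}(1-(-\ell)^i)$, which [LTX] includes in (A5), is not needed.

### 1.2. Structure and strategy

In §2, we attach to an eigenform modulo $p^k$ and a level-raising prime a new eigenform of the opposite kind, definite or indefinite. From indefinite to definite, this is a pullback along the Abel–Jacobi map. The next step requires the pullback to be nonzero, and the reciprocity law itself ensures this. We never compare two ways of reaching the same level, so no surjectivity is required.

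In §3, we let $k$ tend to infinity and localize at a height one prime of $\Lambda$. Let $e_1\ge e_2\ge\cdots$ be the elementary divisors of the dual Selmer group. Each new prime removes the largest $e_i$, and every second prime lowers the valuation of the special element by at least that amount. This bounds every second $e_i$, and monotonicity bounds the others. No Cassels–Tate pairing or structure theory of bipartite Euler systems enters.

In §4, we deduce the theorem. The last subsection treats self-conjugate primes of $\Lambda$, which occur only when $d\le1$; see Remark 4.2.1.

The deep inputs are the reciprocity laws of [LTXZZ], the construction of $\mathscr L$ and $\mathscr K$ in [Liu], and the vanishing of generic torsion cohomology. All of them are also inputs of [LTX]. The last subsection uses in addition the tame norm relation of [LS] and [CFL].

No result of [LTX] is assumed, but several of its auxiliary arguments are reproduced. Lemma 2.2.1 follows its Lemmas 5.1.4 and 5.3.8, Lemma 2.3.2 follows its §4.4, and §3.2 adapts its Lemmas 5.2.13 and 5.7.1 and Proposition 5.5.6.

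Removing elementary divisors one at a time is Kolyvagin's idea [Kol90]. The alternating induction comes from [BD05] and [How06]. Patched cohomology with ultraprimes is due to Sweeting [Swe]; see also [LZ] and [Ang]. The extra variables in §4.2 are modelled on Taylor–Wiles patching and on the horizontal Iwasawa algebras of [KN].

### 1.3. Notations and conventions

- $\Gamma_K$ is the absolute Galois group of $K$. The symbol $\doteq$ means equality up to a unit.
- $F_k\subseteq\mathcal F$ is the fixed field of $p^k\Upsilon$. Put $\Lambda_k=(O/p^k)[\mathrm{Gal}(F_k/F)]$ and $F_{k,w}=F_k\otimes_FF_w$.
- The involution $\dagger$ of $\Lambda$ inverts $\Upsilon$. The Pontryagin dual $N^\vee=\mathrm{Hom}_O(N,E_\wp/O)$ carries the action $(a\theta)(x)=\theta(ax)$.
- For a $\Lambda$-module $N$, an element $g\in\Gamma_F$ acts on $T\otimes N$ by $g\otimes[g]^{-1}$. Shapiro's isomorphism $H^1(F,T\otimes\Lambda_k)=H^1(F_k,T/p^k)$ is then $\Lambda$-linear.
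- Let $F'/F$ be a finite anticyclotomic $p$-extension. Inert primes split completely in $F'$. By class field theory and $a\mapsto a/a^c$, the determinant gives a $\mathrm{Gal}(F'/F)$-valued function $\det$ on unitary Shimura sets and varieties of deep enough level. We fix its sign so that $\det(\sigma^{-1}x)=\sigma\det(x)$ on geometric points, as is implicit in the reciprocity laws of [LTX].
- The Galois representation of a relevant representation of $\mathrm{GL}_N$ is pure at all finite places. It is crystalline with Hodge–Tate weights $0,\dots,N-1$ at unramified $p$-adic places [Cara]. In particular, $V$ has no cohomology over any finite extension of $F_w$ for $w\nmid p$.

## 2. Explicit reciprocity laws at a finite layer

In this section, we extract from [LTXZZ] the geometric statement on which the descent rests, Proposition 2.3.1. Fix $k\geq1$ and a finite anticyclotomic $p$-extension $F'/F$, unramified outside a finite set $B$ of split places disjoint from $\Sigma_{\min}$. Put $\Lambda'=(O/p^k)[\mathrm{Gal}(F'/F)]$. Level-raising primes are taken modulo $p^k$, with residue characteristic prime to $B$.

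### 2.1. Eigenforms and diagonal cycles

Let $\mathfrak n$ be a finite set of level-raising primes with distinct residue characteristics. A *level* at $\mathfrak n$ consists of the following data, as in [LTXZZ, §7.2 and §7.3].

- A standard definite or standard indefinite hermitian space $\mathrm V_n$ of rank $n$. Put $\mathrm V_{n+1}=\mathrm V_n\oplus F$ and $H=\mathrm U(\mathrm V_n)\subseteq G=\mathrm U(\mathrm V_n)\times\mathrm U(\mathrm V_{n+1})$.
- Neat decomposable open compact subgroups $K=K_n\times K_{n+1}$ of $G$ and $K_H\subseteq K\cap H$. Away from $\Sigma_{\min}\cup\mathfrak n$, they are the stabilizers of compatible self-dual lattices. At $\Sigma_{\min}$, they are sufficiently small. At $\mathfrak n$, the space $\mathrm V_{n_0}$ is nonsplit and $K_{n_0}$ is special maximal. We require $K_H=K_n$ only away from $\mathfrak n$.

Put $M=O[\mathrm{Sh}(G,K)]$ in the definite case, and $M=H^{2n-1}_{\text{ét}}(\mathrm{Sh}(G,K)_{\bar F},O(n))$ in the indefinite case. Let $\mathbb T$ be the spherical Hecke algebra of $G$ over $O$, away from $\Sigma_{\min}$ and the residue characteristics of $\mathfrak n$. It includes the operators at $p$. Let $I\subseteq\mathfrak m$ be the kernels of the eigensystem of $\Pi_0\times\Pi_1$ modulo $p^k$ and modulo $\wp$.

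**Definition 2.1.1.** A *definite eigenform* is an $O$-linear map $\phi\colon M/I\to O/p^k$. An *indefinite eigenform* is an $O[\Gamma_F]$-linear map $\phi\colon M/I\to T/p^k$.

A *test datum* $\xi$ for $F'$ is an $O$-linear combination of pairs $(g,J)$. Here $g\in G(F_B^+)$, and $J\subseteq H(F_B^+)\cap gK_Bg^{-1}$ is an open subgroup whose determinant is trivial in $\mathrm{Gal}(F'/F)$. Translation by $g$ maps $\mathrm{Sh}(H,JK_H^B)$ to $\mathrm{Sh}(G,K)$. Pushing forward the locus $\det=\varsigma$ and extending linearly, we get $\xi_\varsigma$ for each $\varsigma\in\mathrm{Gal}(F'/F)$. It is an element of $M$ in the definite case, and a cycle over $F'$ in the indefinite case. Accordingly, put
$$\lambda(\phi)=\sum_\varsigma\phi(\xi_\varsigma)[\varsigma]\in\Lambda',\qquad \kappa(\phi)=\phi_*\mathrm{AJ}(\xi_1)\in H^1(F,T\otimes\Lambda').$$
The Abel–Jacobi map $\mathrm{AJ}$ takes values in $H^1(F',M_{\mathfrak m})$, by Lemma 2.2.1 below.

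The objects in Theorem 1.1.2 are built from these elements.

**Proposition 2.1.2** ([Liu, §5 and §7]). *There are a hermitian space, definite if $\epsilon=1$ and indefinite otherwise, and test data $\xi_k$ for $F_k$ supported at the places ramified in $\mathcal F$, with the following properties. Let $\phi$ run over the eigenforms with values in $O$, respectively $T$, of all sufficiently small levels at $\emptyset$.*

1. *If $\epsilon=1$, the elements $\lambda(\phi\bmod p^k)$ define an element $\lambda\in\Lambda$. For some $\phi$, the elements $(\lambda^\dagger)^2$ and $\mathscr L$ generate the same ideal of $\Lambda[1/p]$.*
2. *If $\epsilon=-1$, the classes $\kappa(\phi\bmod p^k)$ define a class $\kappa\in\varprojlim H^1_f(F_k,T)$. The $c$-conjugates of these classes generate $\mathscr K$.*

Part (1) is [Liu, Proposition 5.1, Corollary 5.3 and Proposition 5.8]. Part (2) is [Liu, Proposition 7.2] together with the definition of $\mathscr K$.

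### 2.2. Cohomology at an indefinite level

**Lemma 2.2.1.** *Consider an indefinite level.*

1. *The cohomology localized at $\mathfrak m$ is $O$-free and concentrated in the middle degree. The representation $M_{\mathfrak m}\otimes\bar{\mathbb Q}_p$ is a sum of representations $(\rho_{\Pi'_0}\otimes\rho_{\Pi'_1})^c(n)$, with $\Pi'_\alpha$ relevant and congruent to $\Pi_\alpha$ on $\mathbb T$.*
2. *We have $M/I\simeq T\otimes N$ for a finite $O/p^k$-module $N$ with trivial Galois action.*
3. *Abel–Jacobi classes in $H^1(F',M_{\mathfrak m})$ are unramified outside $\Sigma\cup\mathfrak n$, and lie in $H^1_f$ above $p$.*

*Proof.* By Chebotarev, the place $w_\alpha$ in (A4) can be moved outside any finite set. If $F^+\ne\mathbb Q$, the localized mod $\wp$ cohomology of each factor is then concentrated in the middle degree by [LTXZZ, Proposition D.1.3].

If $F^+=\mathbb Q$, each factor is geometrically open and closed in a PEL Shimura variety, compatibly with the Hecke operators at $w_\alpha$. By [HL], its localized cohomology vanishes below the middle degree, and its compactly supported cohomology vanishes above it. These two cohomologies agree because $T_\alpha/\wp$ is irreducible [LTXZZ, Lemma 6.1.11].

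So the eigensystems are cohomologically generic in the sense of [LTXZZ]. Part (1) follows from the Künneth formula and the automorphic description of cohomology in [LTXZZ, §3.2].

For (2), let $M_\alpha$ be the localized middle cohomology of the factor of rank $n_\alpha$, twisted by $r_\alpha$. Let $\mathbb T_\alpha$ be the image of its Hecke algebra. By [Car94, Théorème 2], the representations $\rho_{\Pi'_\alpha}^c(r_\alpha)$ come from one representation $\boldsymbol\rho$ over $\mathbb T_\alpha$. The map $\mathbb T_\alpha[\Gamma_F]\to\mathrm{End}(\boldsymbol\rho)$ is onto by residual irreducibility, and its kernel kills $M_\alpha$ by (1). Morita equivalence gives $M_\alpha\simeq\boldsymbol\rho\otimes_{\mathbb T_\alpha}N_\alpha$. Modulo $I$, the representations $\boldsymbol\rho$ and $T_\alpha$ have the same traces, so they are isomorphic [Car94, Théorème 1].

For (3), let $w\notin\Sigma\cup\mathfrak n$. The local $H^1$ of $M_{\mathfrak m}$ is torsion by purity, while the $H^1$ of inertia is torsion free. So every class is unramified at $w$. At $p$, we may apply a Hecke operator outside $\mathfrak m$ to make the cycle homologically trivial. Its extension class is then a subquotient of the cohomology of the complement of its support, hence de Rham [Kis02]. Finally, $H^1_g=H^1_f$ by purity [BK90, §3]. ∎

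### 2.3. Raising the level

Let $\mathfrak l$ be a level-raising prime. Its Frobenius has the simple eigenvalue $1$ on $T/p^k$, and by self-duality also the simple eigenvalue $\ell^2$. After choosing generators, we therefore have functorial isomorphisms
$$\mathrm{loc}_{\mathfrak l}\colon H^1_{\rm ur}(F_{\mathfrak l},T\otimes N)\simeq N,\qquad \partial_{\mathfrak l}\colon H^1_{\rm sing}(F_{\mathfrak l},T\otimes N)\simeq N$$
for $\Lambda'$-modules $N$. We use the same symbols for the induced maps on global classes.

**Proposition 2.3.1.** *Let $\phi$ be an eigenform of a level at $\mathfrak n$. For all but finitely many level-raising primes $\mathfrak l$, there are a level of the opposite kind at $\mathfrak n\cup\{\mathfrak l\}$, identified with the given one away from $\ell$, and an eigenform $\phi'$ of that level such that*
$$\partial_{\mathfrak l}\kappa(\phi')\doteq\lambda(\phi)\quad(\phi\text{ definite}),\qquad \lambda(\phi')\doteq\mathrm{loc}_{\mathfrak l}\kappa(\phi)\quad(\phi\text{ indefinite}).$$

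We first state the two results of [LTXZZ] that we use. The objects $M'$, $I'$, $\Delta'$ and $\xi'_\varsigma$ belong to the new level; in particular, $I'$ omits the Hecke operators above $\ell$. We write $\Delta$ for the pushforward of the whole of $\mathrm{Sh}(H,K_H)$.

**(R1)** *Definite to indefinite* [LTXZZ, Theorem 5.11.5, Proposition 7.2.7, Theorem 7.2.8 and its proof]. The new Shimura variety has a semistable model at $\mathfrak l$. There is a map $\nabla$ from its codimension $n$ cycles over $F_{\mathfrak l}$ to $M$. It takes the class of the closure, integrates it over the components of the basic loci, and applies Hecke operators at $\mathfrak l$. One has
$$\nabla\Delta'=\mathtt U\Delta,\tag{2.1}$$
where $\mathtt U$ is a spherical Hecke operator at $\mathfrak l$ whose eigenvalue on $\Pi_0\times\Pi_1$ is a unit. If $M/I'=M/I\ne0$, there is an isomorphism $\varrho\colon H^1_{\rm sing}(F_{\mathfrak l},M'/I')\to M/I$ that carries the singular part of $\mathrm{AJ}$ to $\nabla$.

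**(R2)** *Indefinite to definite* [LTXZZ, Theorem 4.6.2, Theorem 7.3.4 and its proof]. Let $Y$ be the smooth special fiber at $\mathfrak l$. The components of its basic locus are indexed by the Shimura set of a definite level, denoted there by $(K_n^\star,K_{\rm sp}^\star,K_{n+1}^\star)$. Their classes define a Hecke-equivariant map $\iota\colon M'\to H^{2n}(Y,O(n))$. Let $b$ be restriction to the basic locus of the odd rank factor, followed by integration over its components. Then
$$\mathtt T^\star b[\Delta]=b\,\iota(\Delta')\tag{2.2}$$
for a Hecke operator $\mathtt T^\star$ at $\mathfrak l$. Modulo $I'$, both $b$ and $\mathtt T^\star$ are bijective. Moreover, $H^{2n}(Y,O(n))/I'=H^1_{\rm ur}(F_{\mathfrak l},M/I')$, with cycle classes corresponding to $\mathrm{AJ}$.

The identities (2.1) and (2.2) are geometric. They hold for arbitrary neat levels away from $\ell$, and the maps in them commute with pushforward. Only the assertions modulo $I'$ use our particular level. Their hypotheses follow from (A1)–(A6), Definition 1.1.1 and Lemma 2.2.1(1). The models in [LTXZZ] lie over an auxiliary étale CM scheme, and one takes invariants under its Galois group. We suppress this, as all our constructions are invariant.

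The paper [LTXZZ] works with $n\ge2$, so we supply the case $n=1$, where the argument is that of [BD05]. The rank one factor is then a constant finite scheme over $F_{\mathfrak l}$, and the other factor is a curve. The diagonal is $A\mapsto A\times A_0$ on moduli, where $A_0$ is the auxiliary CM abelian scheme.

- In (R2), these points reduce to supersingular points through the natural map of Shimura sets. So (2.2) holds with $b$ and $\mathtt T^\star$ the identity.
- In (R1), the special fiber is a union of projective lines with an $(\ell+1)$-regular bipartite dual graph. The first class of vertices is the basis of $M$, and the diagonal points meet these lines through the natural map of Shimura sets. So (2.1) holds with $\mathtt U=1$, where $\nabla$ records the line that a point meets.

To construct $\varrho$, note that the reduction is toric and $p\nmid\ell^2-1$. Hence $H^1_{\rm sing}(F_{\mathfrak l},M'/I')$ is the component group of the Jacobian modulo $I'$, and the singular part of $\mathrm{AJ}$ is specialization. As $\ell+1$ is a unit, the relations in the component group express the second class of vertices through the first. Thus $M/I'$ maps onto $H^1_{\rm sing}$. The two groups have the same order by [LTXZZ, Theorem 6.3.4(4)], and we take $\varrho$ to be the inverse map.

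**Lemma 2.3.2.** *In each of the two situations there is $z\in\mathrm{Gal}(F'/F)$ such that, for every test datum $\xi$ and every $\varsigma$,*
$$\nabla\xi'_\varsigma=\mathtt U\xi_{z\varsigma},\qquad\text{respectively}\qquad\mathtt T^\star b[\xi_\varsigma]=b\,\iota(\xi'_{z\varsigma}).$$

*Proof.* Since $F'\subseteq F_{\mathfrak l}$, the function $\det$ is defined on the generic fiber of the integral model of rank $n$. It extends to a locally constant function on the model, which is regular.

The basic correspondences have connected fibers over their Shimura sets, so the extension induces a function $\delta$ on each such set. In the limit over levels away from $\ell$, we have $\delta(xh)=\delta(x)\det h$ for $h\in H(\mathbb A^{\infty,\ell})$. This group acts transitively, by weak approximation. Thus $\delta=z^{-1}\det$ for a constant $z$. In (R1) there are two Shimura sets. Their constants agree, because the basic correspondence of the link stratum [LTXZZ, §5.5] maps to those of both.

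Hecke correspondences at $\mathfrak l$ preserve $\det$. So every space in (2.1) and (2.2) decomposes according to the value of this function on its rank $n$ factor, and every map preserves the decomposition. The identities therefore hold piece by piece. For a pair $(g,J)$, apply them at the level $J\times(gK_Bg^{-1})_{n+1}$ at $B$, and push forward along $g$. ∎

*Proof of Proposition 2.3.1.* Under Shapiro's lemma, the restriction of $\mathrm{AJ}(\xi_1)$ to $F_{\mathfrak l}$ is
$$\sum_\varsigma\mathrm{AJ}(\varsigma^{-1}\xi_1)[\varsigma]=\sum_\varsigma\mathrm{AJ}(\xi_\varsigma)[\varsigma].\tag{2.3}$$

Suppose that $\phi$ is definite. If $\phi=0$, take $\phi'=0$. Otherwise $M/I\ne0$. Finitely many Hecke operators generate the image of $I$ in $\mathrm{End}(M)$, so $M/I'=M/I$ for almost all $\mathfrak l$. Write $M'/I'=T\otimes N$ by Lemma 2.2.1(2), so that the source of $\varrho$ is $N$. Put $\phi'=\mathrm{id}_T\otimes(\phi\circ\varrho)$.

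Suppose that $\phi$ is indefinite. Put $\phi'=\mathrm{loc}_{\mathfrak l}\circ\phi_*\circ b^{-1}(\mathtt T^\star)^{-1}b\circ\iota$.

In both cases, the required relation follows from Lemma 2.3.2 and (2.3). ∎

## 3. Descent over the Iwasawa algebra

In this section, we bound the Selmer group at a prime $\mathfrak q\not\ni p$ of $\Lambda$ of height at most one. Put $R=\Lambda_{\mathfrak q}$, with residue field $k(\mathfrak q)$ and valuation $v$. The valuation is trivial when $\mathfrak q=0$.

### 3.1. Patched cohomology

Fix a nonprincipal ultrafilter on the positive integers. An *ultraprime* is a sequence $w=(w_k)$ of primes of $F$. Let $\mathfrak n$ be a finite $c$-stable set of ultraprimes. For a finite $\Lambda$-module $N$, let $\mathsf H^i_{\mathfrak n}(N)$ be the ultraproduct over $k$ of the cohomology groups of $T\otimes N$ with ramification restricted to $\Sigma\cup\mathfrak n_k$. Define the local groups $\mathsf H^i_w(N)$ in the same way.

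The groups in these ultraproducts have bounded order, so the ultraproducts are finite. We extend the definitions to finitely generated $N$ by inverse limits, and to their duals by direct limits. Long exact sequences and Poitou–Tate duality pass to these limits, and constant ultraprimes give ordinary cohomology; see [Swe, §2].

The Cartier dual of $T\otimes N$ is the conjugate of $T\otimes N^\vee$. Thus $\mathsf H^1_w(N)$ is dual to $\mathsf H^1_{w^c}(N^\vee)$. For $w\in\Sigma$, put
$$\mathcal L_w=\varprojlim H^1_f(F_{k,w},T),\qquad Q_w=\mathsf H^1_w(\Lambda)/\mathcal L_w.$$
We have $Q_w=0$ for $w\nmid p$. Let $S\subseteq\mathsf H^1_\emptyset(\Lambda)$ consist of the classes lying in every $\mathcal L_w$. Let $\mathrm{Sel}\subseteq\mathsf H^1_\emptyset(\Lambda^\vee)$ consist of the classes orthogonal to every $\mathcal L_w$, and put $X=\mathrm{Sel}^\vee$.

By Bloch–Kato duality, $\mathrm{Sel}=\varinjlim H^1_f(F_k,V^c/T)$. Conjugation therefore gives $\dagger$-semilinear isomorphisms
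$$\mathscr X\simeq X[1/p],\qquad\mathscr S\simeq S[1/p].\tag{3.1}$$

**Lemma 3.1.1.** *The module $Z_{\mathfrak n}=\mathsf H^1_{\mathfrak n}(\Lambda^\vee)^\vee$ is finitely generated and has $X$ as a quotient. Moreover:*

1. *$\mathsf H^1_{\mathfrak n}(N)=\mathrm{Hom}_\Lambda(Z_{\mathfrak n},N)$ for every finitely generated $N$.*
2. *Under this identification, $S\subseteq\mathrm{Hom}_\Lambda(X,\Lambda)$.*

*Proof.* By (A3), $\mathsf H^0_{\mathfrak n}$ vanishes, so $\mathsf H^1_{\mathfrak n}$ is left exact. Applying it to a presentation $0\to N\to(\Lambda^\vee)^a\to(\Lambda^\vee)^b$ gives (1) for finite $N$. Finite generation follows from Nakayama's lemma, and (1) follows in general by taking limits.

For (2), let $s\in S$ and $\theta\in\Lambda^\vee$. We must show that $\theta\circ s\in Z_\emptyset^\vee$ lies in $\mathrm{Sel}$. This class is the image of $s$ under the map $\Lambda\to\Lambda^\vee$ sending $1$ to $\theta$. For some $k$, that map is a multiple of $\Lambda\to\Lambda_k\simeq\Lambda_k^\vee\subseteq\Lambda^\vee$. The latter induces the projection to $H^1(F_k,T)$ followed by $p^{-k}\colon T\to V^c/T$, and this preserves $H^1_f$. ∎

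For $\kappa\in\mathsf H^1_{\mathfrak n}(\Lambda)$, write $\mathcal I(\kappa)$ for the ideal $\kappa(Z_{\mathfrak n})$ of $\Lambda$.

An ultraprime $\mathfrak l$ is *level-raising* if each $\mathfrak l_k$ is so modulo $p^k$. For a set $\mathfrak n$ of such ultraprimes, a *system* $\phi$ at $\mathfrak n$ is a sequence of eigenforms $\phi_k$ modulo $p^k$, of levels at $\mathfrak n_k$, that are all definite or all indefinite. No compatibility in $k$ is required. We apply §2.1 to $F_k$ and $\xi_k$ and take ultralimits. By Lemma 2.2.1(3), we obtain $\lambda(\phi)\in\Lambda$ or $\kappa(\phi)\in\mathsf H^1_{\mathfrak n}(\Lambda)$.

### 3.2. Local conditions at $p$

**Lemma 3.2.1.** *Let $w\mid p$.*

1. *The $R$-module $(Q_w)_{\mathfrak q}$ is torsion free.*
2. *For every indefinite system $\phi$, the image of $\kappa(\phi)$ in $Q_w$ is torsion.*

*Proof.* **Suppose that $w$ is unramified in $\mathcal F$.** By (A1), the Hodge–Tate weights of $T$ and $M_{\mathfrak m}$ lie in the Fontaine–Laffaille range. Let $A$ be a representation in that range with filtered module $D(A)$, and let $L/F_w$ be unramified. By [FL82], [BK90, Lemmas 4.4 and 4.5] and [Bre99], we have functorially
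$$H^1_f(L,A)=\mathrm{coker}\big(1-\varphi_0\colon\mathrm{Fil}^0D(A)\otimes O_L\to D(A)\otimes O_L\big),$$
and this is the usual group when $A$ is a lattice.

This functor preserves surjections. By Lemma 2.2.1(3), the localization of $\kappa(\phi_k)$ therefore lifts to $H^1_f(F_{k,w},T)$. Corestricting to a fixed layer and letting $k$ grow, we see that $\kappa(\phi)$ lies in $\mathcal L_w$. This proves (2).

The same formula presents $Q_w^\vee$ as a quotient of $\varinjlim D(T)\otimes O_{F_{k,w^c}}\otimes\mathbb Q_p/\mathbb Z_p$. The dual of this limit is free over $\Lambda$, by the normal basis theorem for unramified extensions. This proves (1).

**Suppose that $w$ ramifies in $\mathcal F$.** Ordinarity at $w$ means that the standard Hecke operators at $w$ have unit eigenvalues. So every $\Pi'_\alpha$ in Lemma 2.2.1 is ordinary. Consequently, each of $A=T$ and $A=M_{\mathfrak m}$ has a saturated filtration on whose graded pieces inertia acts by $\chi_{\rm cyc}^j$, for $j=n,\dots,1-n$ in order. Let $A^-$ be the quotient with $j\le0$. These characters are distinct modulo $p$, so $\phi_k$ induces a map $M_{\mathfrak m}^-\to T^-/p^k$.

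Let $L$ be a completion of $F_k$ above $w$. By purity, $H^1_f(L,A)$ is the preimage of the torsion in $H^1(L,A^-)$ [Nek93, §6]. Since $L/F_w$ is a $p$-extension, the inertia invariants of $A^-\otimes\mathbb Q_p/\mathbb Z_p$ form exactly the piece $j=0$. They are divisible, so the $H^1$ of inertia with values in $A^-$ is torsion free. Hence both $\kappa(\phi_k)$ and $H^1_f(F_{k,w},T)$ map into $H^1_{\rm ur}(F_{k,w},T^-/p^k)$.

That group is induced from a $\Gamma_{F_w}$-subquotient of $T$. Choose $g\in\Gamma_{F_w}$ with $[g]\ne1$, and let $P$ be its characteristic polynomial on $T$. The group is then killed by the nonzero element $a=P([g])$ of $\Lambda$. Writing $\mathcal N$ for the kernel of $\mathsf H^1_w(\Lambda)\to H^1(F_w,T^-\otimes\Lambda)$, we obtain
$$a\mathcal L_w\subseteq\mathcal N\subseteq\mathcal L_w,\qquad a\,\kappa(\phi)|_{F_w}\in\mathcal N.$$
This proves (2).

For (1), it now suffices to show that $H^1(F_w,T^-\otimes\Lambda)_{\mathfrak q}$ is torsion free, since then $\mathcal N_{\mathfrak q}=(\mathcal L_w)_{\mathfrak q}$. We may assume that $\mathfrak q$ has height one, and it is enough to show that $T^-\otimes k(\mathfrak q)$ has no invariants.

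Otherwise, some Jordan–Hölder character $\psi\colon\Gamma_{F_w}\to O^\times$ of $T^-$ satisfies $[g]\equiv\psi(g)\pmod{\mathfrak q}$ for all $g$. These congruences define an ideal whose height is the rank of the decomposition group in $\Upsilon$. So that group has rank one, and inertia has finite index in it. The character $\psi$ factors through this pro-$p$ group, which forces $j=0$. Then $\psi$ is unramified, hence of finite order. This contradicts purity. ∎

### 3.3. Choice of primes

The group $\Gamma^*=\prod_k\Gamma_F$ acts on $T\otimes\Lambda$ through ultralimits. Its representation $U=T\otimes k(\mathfrak q)$ is absolutely irreducible by (A3).

**Definition 3.3.1.** The prime $\mathfrak q$ is *self-conjugate* if $U\simeq U^c$.

The character $\det T/\det T^c$ has Hodge–Tate weights zero, hence finite order. Comparing determinants shows that $\Upsilon$ has finite image in $k(\mathfrak q)^\times$ when $\mathfrak q$ is self-conjugate. In particular, there is no such prime of height at most one when $d\ge2$.

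If $\mathfrak l\notin\mathfrak n$ is a level-raising ultraprime, the map $\mathrm{loc}_{\mathfrak l}\colon\mathsf H^1_{\mathfrak n}(N)\to N$ is functorial in $N$. It is therefore evaluation at an element $z_{\mathfrak l}\in Z_{\mathfrak n}$.

**Lemma 3.3.2.** *Suppose that $\mathfrak q$ is not self-conjugate, and let $s_1,s_2\colon Z_{\mathfrak n}\to k(\mathfrak q)$ be nonzero $\Lambda$-linear maps. There is a level-raising ultraprime $\mathfrak l$ with $s_1(z_{\mathfrak l})\ne0$ and $s_2(z_{\mathfrak l})\ne0$. Each $\mathfrak l_k$ may be chosen outside a prescribed finite set.*

*Proof.* Let $F^{\rm gal}$ be the Galois closure of $F$ over $\mathbb Q$, and put
$$L_k=F^{\rm gal}F_k(T_0/p^k,T_1/p^k,\mu_{p^k}).$$
This field is Galois over $F^+$. We first show that
$$H^1(\mathrm{Gal}(L_k/F),T/\wp)=0.\tag{3.2}$$
An element acting trivially on $T/p^k$ acts by scalars on each $T_\alpha/p^k$. Hence $\Gamma_{F^{\rm gal}}$ centralizes $\mathrm{Gal}(L_k/F(T/p^k))$. It has no invariants in $T/\wp$, because $T/\wp$ is irreducible and ramified at $p$, while $F^{\rm gal}$ is unramified at $p$. So there is no nonzero equivariant homomorphism from $\mathrm{Gal}(L_k/F(T/p^k))$ to $T/\wp$. Now (3.2) follows from (A5) by inflation and restriction.

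Put $\mathcal G=\prod_k\Gamma_{L_k}$. By (3.2) and dévissage, a nonzero class $s\in\mathsf H^1_{\mathfrak n}(N)$ restricts to a nonzero $\Gamma^*$-equivariant homomorphism $\mathcal G\to T\otimes N$.

Let $\gamma\in\Gamma_{F^+}$ be the prime-to-$p$ part of a Frobenius element at the prime given by (A5). Then $\gamma^2$ acts on each $T_\alpha$ with finite order prime to $p$, and has the same residual eigenvalues as the Frobenius over $F$ at that prime. Let $e\colon T\to O$ be the projection to the invariant line of $\gamma^2$.

Given $g=(g_k)\in\mathcal G$, use Chebotarev to choose $\mathfrak l_k$ of degree one, outside the prescribed set, with Frobenius $g_k\gamma$ on the maximal abelian extension of $L_k$ of exponent $p^k$ unramified outside $\Sigma\cup\mathfrak n_k$. This is a level-raising prime modulo $p^k$. Its Frobenius over $F$ is $g_k\cdot\gamma g_k\gamma^{-1}\cdot\gamma^2$. The projection $e$ kills the value of any cocycle at $\gamma^2$, since $\gamma$ has order prime to $p$. Normalizing $\mathrm{loc}_{\mathfrak l}$ by $e$, we get
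$$s(z_{\mathfrak l})=e\big(s(g)+s(\gamma g\gamma^{-1})\big).\tag{3.3}$$

Scale $s_i$ so that it takes values in $\Lambda/\mathfrak q$. The pairs $(s_i(g),s_i(\gamma g\gamma^{-1}))$ span a subrepresentation of $U\oplus U^\gamma$ with both projections nonzero. As $U\not\simeq U^\gamma$, they span the whole space. So for each $i$, the right side of (3.3) is a nonzero homomorphism on $\mathcal G$. A group is not a union of two proper subgroups, so some $g$ works for both. ∎

### 3.4. The descent

For a set $\mathfrak n$ of level-raising ultraprimes, let $X_{\mathfrak n}$ be the quotient of $X_{\mathfrak q}$ by the images of the $z_{\mathfrak l}$ with $\mathfrak l\in\mathfrak n$. It is the localized dual of the group of Selmer classes that vanish at $\mathfrak n$. Write it as a sum of nonzero cyclic $R$-modules with invariants
$$\infty\ge e_1\ge e_2\ge\cdots\ge e_m,$$
where $e_i$ is the valuation of the annihilator of the $i$-th summand.

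**Proposition 3.4.1.** *Suppose that $\mathfrak q$ is not self-conjugate, and let $\phi$ be a system at $\mathfrak n$. Then*
$$\begin{aligned}e_1+e_3+\cdots&\le v(\lambda(\phi))&&\text{if $\phi$ is definite},\\ e_2+e_4+\cdots&\le v(\mathcal I(\kappa(\phi)))&&\text{if $\phi$ is indefinite}.\end{aligned}$$

*Proof.* We use induction on $m$. There is nothing to prove if $m=0$, or if $\lambda(\phi)$ or $\kappa(\phi)$ is zero.

By Lemma 3.3.2, choose $\mathfrak l$ so that the first coordinate of $z_{\mathfrak l}$ in $X_{\mathfrak n}$ is a unit. If $\phi$ is indefinite, arrange also that $\kappa(\phi)(z_{\mathfrak l})$ generates $\mathcal I(\kappa(\phi))R$. Then $z_{\mathfrak l}$ generates a direct summand with invariant $e_1$. So for $\mathfrak n'=\mathfrak n\cup\{\mathfrak l\}$, the module $X_{\mathfrak n'}$ has invariants $e_2,\dots,e_m$. We may assume that each $\mathfrak l_k$ avoids the exceptional set of Proposition 2.3.1. That proposition then gives a system $\phi'$ at $\mathfrak n'$.

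If $\phi$ is indefinite, the induction hypothesis gives
$$v(\mathcal I(\kappa(\phi)))=v(\lambda(\phi'))\ge e_2+e_4+\cdots.$$

Suppose that $\phi$ is definite. Then $\partial_{\mathfrak l}\kappa(\phi')\doteq\lambda(\phi)\ne0$. Let $\beta$ generate $\mathcal I(\kappa(\phi'))R$. By Lemma 3.1.1(1), we can write $\kappa(\phi')=\beta y$ with $y\in\mathsf H^1_{\mathfrak n'}(\Lambda)_{\mathfrak q}$. By Lemma 3.2.1, the class $y$ vanishes in every $(Q_w)_{\mathfrak q}$. After rescaling by a unit of $R$, it lies in $\mathsf H^1_{\mathfrak n'}(\Lambda)$ and in every $\mathcal L_w$.

Pair $y$ with a Selmer class that vanishes at $\mathfrak n$. All local terms away from $\mathfrak l$ are zero, whatever the behavior of $y$ at $\mathfrak n$. By global reciprocity, the term at $\mathfrak l$ is zero too. This says that $\partial_{\mathfrak l}(y)\,z_{\mathfrak l}=0$ in $X_{\mathfrak n}$, so $v(\partial_{\mathfrak l}y)\ge e_1$. By induction, $v(\beta)\ge e_3+e_5+\cdots$. Adding the two inequalities proves the proposition. ∎

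## 4. Iwasawa's main conjecture

In this section, we prove Theorem 1.1.2. Let $\lambda$ and $\kappa$ be the elements of Proposition 2.1.2.

### 4.1. Proof of the main theorem

**Theorem 4.1.1.** *For every prime $\mathfrak q\not\ni p$ of $\Lambda$ of height at most one,*
$$\lambda^2\in\mathrm{Fitt}_0(X_{\mathfrak q})\quad(\epsilon=1),\qquad\mathcal I(\kappa)^2\subseteq\mathrm{Fitt}_1(X_{\mathfrak q})\quad(\epsilon=-1).$$

*Proof when $\mathfrak q$ is not self-conjugate.* Apply Proposition 3.4.1 with $\mathfrak n=\emptyset$. Since the $e_i$ decrease,
$$e_1+e_2+\cdots\le2(e_1+e_3+\cdots),\qquad e_2+e_3+\cdots\le2(e_2+e_4+\cdots).$$
The left sides are the valuations of the two Fitting ideals. ∎

The remaining primes are treated in §4.2.

*Proof of Theorem 1.1.2.* In case (1), choose $\lambda$ as in Proposition 2.1.2(1). It is nonzero, so Theorem 4.1.1 at $\mathfrak q=0$ shows that $X$ is torsion. Then $S=0$ by Lemma 3.1.1(2). The height one primes give $\lambda^2\in\operatorname{char}(X[1/p])$. By (3.1), we get $\mathscr L\in\operatorname{char}(\mathscr X)$.

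In case (2), some $\kappa$ is nonzero, so $X$ has rank at most one. Since $0\ne S\subseteq\mathrm{Hom}(X,\Lambda)$, both modules have rank one and $S$ is torsion free. Let $\mathfrak q$ have height one. By Lemma 3.2.1(1), the module $S_{\mathfrak q}$ is saturated in $\mathrm{Hom}(Z_\emptyset,\Lambda)_{\mathfrak q}$. Hence $v(\mathcal I(\kappa))$ is the length of $S_{\mathfrak q}/R\kappa$, and
$$\operatorname{length}(X_{\mathfrak q})_{\rm tor}\le2\operatorname{length}(S_{\mathfrak q}/R\kappa).$$
Take the minimum over $\kappa$ and apply (3.1). ∎

### 4.2. Self-conjugate primes

In this subsection, we prove Theorem 4.1.1 when $\Upsilon$ has finite image in $k(\mathfrak q)^\times$. We add two variables to $\Lambda$, so that the self-conjugate locus has codimension at least two, and then specialize.

**Remark 4.2.1.** Some argument is needed here. If $T$ extends to $\Gamma_{F^+}$, then $\gamma$ acts by a sign on the invariant line of $\gamma^2$. Formula (3.3) then vanishes identically on classes with the opposite sign under $c$. For this reason, [BD05] uses primes of both signs. The proof of [LTX, Lemma 5.6.3] uses a single $\gamma$, through [LTXZZ, §2.6], and does not appear to cover this case. In the examples from elliptic curves, a Galois element acting by $-1$ supplies the other sign, but we do not see how to obtain one from (A1)–(A6). The argument below needs only one sign.

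Choose a finite $c$-stable set $\Sigma'\supseteq\Sigma$ such that the ring $O_{F,\Sigma'}$ of $\Sigma'$-integers is principal. Let $C_k$ be the field generated over $F$ by all $p^k$-th roots of elements of $O_{F,\Sigma'}^\times$, and put $C=\bigcup_kC_k$.

**Lemma 4.2.2.** *There is $\sigma\in\Gamma_C$ that has trivial image in $k(\mathfrak q)^\times$ and has no eigenvalue $1$ on $T$.*

*Proof.* Choose a finite extension $F^\circ/F$ whose Galois group has trivial image in $k(\mathfrak q)^\times$ and has connected Zariski closure $\mathbf G$ on $(T\oplus O(1))\otimes\bar{\mathbb Q}_p$. The group $\mathbf G$ is reductive by (A3). Let $\mathbf G'$ be the closure of $\Gamma_{F^\circ C}$.

The quotient $\mathbf G/\mathbf G'$ is solvable and reductive, hence a torus. Its characters give Hodge–Tate characters of $\mathrm{Gal}(F^\circ C/F^\circ)$. The abelianization of this group is its cyclotomic quotient, up to a finite group. So the torus has rank one, and $\mathbf G'$ contains the identity component of $\ker\chi_{\rm cyc}$.

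By [Sen73], $\mathbf G$ contains a Hodge–Tate cocharacter $\mu$, normalized to have weight $1$ on $O(1)$. It also contains the cocharacter $\nu$ with weight $1$ on $T$ and weight $2$ on $O(1)$. Indeed, by purity, $\nu$ satisfies every multiplicative relation among the eigenvalues of a Frobenius element. Then $\mu^2\nu^{-1}$ lies in $\mathbf G'$ and has only odd weights on $T$. So $\det(1-\sigma\mid T)$ does not vanish identically on $\mathbf G'$, nor on its dense subgroup of Galois elements. ∎

**Construction 4.2.3.** For each $k$, choose degree one primes $w_{1,k},w_{2,k}\notin\Sigma'$ of distinct residue characteristics, with Frobenius $\sigma$ on $C_kF_k(T/p^k)$. The $p^k$-th power residue symbol at $w_{i,k}$ kills $O_{F,\Sigma'}^\times$. It therefore extends to an idele class character $\psi_i$ that is trivial at $\Sigma'$ and ramified only at $w_{i,k}$. The character $\psi_i/\psi_i^c$ cuts out a cyclic anticyclotomic extension of degree $p^k$, totally ramified at $w_{i,k}$ and split at $\Sigma$.

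Let $\tilde F_k$ be the compositum of these two extensions with $F_k$. Its Galois group over $F$ is $(\Upsilon\times\mathbb Z_p^2)/p^k$. Put $\tilde\Lambda=O[[\Upsilon\times\mathbb Z_p^2]]$, let $\mathfrak P$ be the preimage of $\mathfrak q$, and put $\tilde R=\tilde\Lambda_{\mathfrak P}$.

We use the tame norm relation of [LS, §4], in the form underlying [CFL, Theorem 1.1]. At a split place $w\notin\Sigma$, it provides a $\mathbb Z_p$-linear combination $\xi_w$ of pairs $(g,J)$ with $\det J\equiv1\pmod w$. Its trace to conductor one is the untranslated diagonal, acted on by the Hecke polynomial of the Rankin–Selberg Euler factor, evaluated at Frobenius. This is a local identity, so it is compatible with any test datum at the other places.

Take $\xi_k\otimes\xi_{w_{1,k}}\otimes\xi_{w_{2,k}}$ as the test datum for $\tilde F_k$. The initial eigenform gives ultralimits $\tilde\lambda$ or $\tilde\kappa$. Under $\tilde\Lambda\to\Lambda$, we have
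$$\tilde\lambda\mapsto D\lambda,\qquad\tilde\kappa\mapsto D\kappa,\tag{4.1}$$
where $D$ is the ultralimit of the products of the two Euler factors. Modulo $\mathfrak q$, each factor tends to $\det(1-\sigma^{\pm1}\mid T)$. Hence $D\notin\mathfrak q$.

We now apply §3 to the fields $\tilde F_k$, at primes of $\tilde\Lambda$ contained in $\mathfrak P$. These fields are not nested, but §3 uses nesting only in the local conditions at $\Sigma$ and in (3.1). The changes are as follows.

- In the $k$-th term of each ultraproduct, $\Gamma_F$ acts on $N$ through $\mathrm{Gal}(\tilde F_k/F)$.
- We allow ramification at the four ultraprimes $w_i,w_i^c$, and impose no condition there in defining $\tilde S$ and $\tilde X$. Their local cohomology vanishes at $\mathfrak P$. Indeed, $\|w_{i,k}\|\equiv1\pmod{p^k}$, so by Hochschild–Serre it is killed by the square of $\det(1-\mathrm{Frob}\mid T\otimes\tilde\Lambda)$. This element is not in $\mathfrak P$.
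- The places of $\Sigma$ split in the new extensions. So $\mathcal L_w$ and $Q_w$ are replaced by their tensor products with $\tilde\Lambda$. By Lemma 3.2.1(1), the module $Q_w\otimes_\Lambda\tilde R$ is free.

With these changes, the proofs of Lemmas 3.1.1, 3.2.1(2) and 3.3.2 and of Proposition 3.4.1 apply as written. No prime of $\tilde R$ of height at most one is self-conjugate. Thus the bounds of Theorem 4.1.1 hold for $\tilde X$ at all such primes.

**Lemma 4.2.4.** *There is a set $\mathfrak u$ of ultraprimes such that $(Z_{\mathfrak u})_{\mathfrak P}$ is free, together with an exact sequence*
$$0\to\tilde S_{\mathfrak P}\to\mathrm{Hom}(Z_{\mathfrak u},\tilde R)\xrightarrow{A}\tilde Q\to\tilde X_{\mathfrak P}\to0$$
*in which $\tilde Q$ is finite free over $\tilde R$.*

*Proof.* By (3.2) and Chebotarev, choose a finite $c$-stable set $\mathfrak u$ of ultraprimes, split completely in the fields $L_k$, such that no nonzero class in $\mathsf H^1_\emptyset(O/\wp)$ vanishes at all of them. By dévissage, the same holds with any finite module in place of $O/\wp$.

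Poitou–Tate duality now gives the exact sequence. Here $\tilde Q$ is the sum of the modules $Q_w\otimes\tilde R$ for $w\mid p$ and the singular quotients $T\otimes\tilde R$ at $\mathfrak u$. It also shows that $\mathsf H^2_{\mathfrak u}(N)$ is the sum of the local groups $\mathsf H^2_w(N)$.

After localizing at $\mathfrak P$, the terms at $\Sigma$ vanish by local duality, purity and Nakayama's lemma. The terms at $w_i,w_i^c$ vanish as above. Each term at $\mathfrak u$ is $T\otimes N_{\mathfrak P}$. So $N\mapsto\mathsf H^2_{\mathfrak u}(N)_{\mathfrak P}$ is exact, and therefore so is $N\mapsto\mathsf H^1_{\mathfrak u}(N)_{\mathfrak P}$. This means that $(Z_{\mathfrak u})_{\mathfrak P}$ is free. ∎

*End of the proof of Theorem 4.1.1.* We may assume that $\lambda$ or $\kappa$ is nonzero. By (4.1), so is $\tilde\lambda$ or $\tilde\kappa$.

Suppose that $\epsilon=1$. The bound at the zero ideal shows that $\tilde X$ is torsion, so $\tilde S=0$ and $A$ is a square matrix. Thus $\mathrm{Fitt}_0(\tilde X_{\mathfrak P})=(\det A)$. As $\tilde R$ is factorial, the bounds at its height one primes give $\tilde\lambda^2\in\mathrm{Fitt}_0(\tilde X_{\mathfrak P})$.

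Suppose that $\epsilon=-1$. We have $A\tilde\kappa=0$ by Lemma 3.2.1(2). The bound at the zero ideal and Lemma 3.1.1(2) show that $\tilde S$ and $\tilde X$ have rank one. So $A$ is square of corank one. Write $\tilde\kappa=\beta y$, where $y$ is a column vector with coprime entries. These entries generate the ideal $\mathcal I(y)$.

By Lemma 3.1.1(2), the linear form $y$ factors through $\tilde X_{\mathfrak P}$. It therefore gives a row vector $y'$ with $y'A=0$, whose entries also generate $\mathcal I(y)$. The adjugate of $A$ is then $\delta yy'$ for some $\delta\in\tilde R$, and
$$\mathrm{Fitt}_1(\tilde X_{\mathfrak P})=\delta\,\mathcal I(y)^2.$$
The bounds at the height one primes say that $\delta\mid\beta^2$. Hence $\mathcal I(\tilde\kappa)^2\subseteq\mathrm{Fitt}_1(\tilde X_{\mathfrak P})$.

Finally, the inclusion $\Lambda^\vee\subseteq\tilde\Lambda^\vee$ induces an injection of Selmer groups, and so a surjection $\tilde X\otimes_{\tilde\Lambda}\Lambda\to X$. The Fitting ideals of $\tilde X_{\mathfrak P}$ therefore map into those of $X_{\mathfrak q}$. Since $D$ is a unit in $R$, the theorem follows from (4.1). ∎
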